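\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ran}{ran}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Multiplicative ergodic theorem without convexity]{The multiplicative
ergodic theorem on topological vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a multiplicative ergodic theorem for quasi-compact cocycles on
topological vector spaces that need not be locally convex or locally bounded.
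The generator is required to map $U+U$ into a log-integrable multiple of $U$,
for some neighbourhood $U$ of the origin. On a quasi-Banach space this is the
usual integrability condition. The proof uses no duality: the continuous
functionals that cut out the `slow' subspaces are part of the conclusion. It
follows that the exceptional Lyapunov exponents survive convexification, and
that a space with trivial dual carries no quasi-compact cocycle.
\end{abstract}

\maketitle

\section{Introduction}

The multiplicative ergodic theorem (MET) of Oseledets \cite{Oseledets} replaces
spectral theory when one linear map is replaced by a stationary sequence of
them. Lyapunov exponents play the part of eigenvalues, and a filtration by
\textsl{slow subspaces} records the exponent of each vector. Over an invertible
base, the filtration comes from a splitting.

Raghunathan \cite{Raghunathan} proved the theorem using singular values, and
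Ruelle \cite{Ruelle} carried this method to Hilbert spaces. Versions for Banach
spaces are due to Ma\~n\'e \cite{Mane}, Thieullen \cite{Thieullen}, and Lian
and Lu \cite{LianLu}. Gonz\'alez-Tokman and Quas \cite{GTQ} used volume growth
to obtain the filtration for strongly measurable quasi-compact cocycles on a
Banach space with separable dual, and the splitting when the space is
reflexive. Blumenthal \cite{Blumenthal} independently used volumes to treat
uniformly measurable cocycles. The assumptions on the Banach space have since
been relaxed. Lee \cite{Lee} covers all separable Banach spaces, and Ghani
Varzaneh and Riedel \cite{GVR} treat compact cocycles on measurable fields of
them. Most recently, Zaidan \cite{Zaidan} proved effective theorems for
sequences of operators on arbitrary Banach spaces, and deduced METs on a wide
class of non-separable spaces.

All of these results concern normed spaces. The theory of a single compact
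operator is not confined in this way: it was extended to locally convex spaces
by Leray \cite{Leray}, and to all Hausdorff topological vector spaces by
Williamson \cite{Williamson}. We show that the MET extends as well. Let $U$ be
a closed balanced neighbourhood of $0$ in a topological vector space $X$, and
measure vectors by the gauge of $U$. Besides measurability and
quasi-compactness, our only hypothesis on the generator $\LL$ is that
\[
\LL_\om(U+U)\subset c(\om)U,\qquad \int\log^+c\,d\PP<\infty .
\]
We obtain the Oseledets filtration, with closed slow spaces of finite
codimension. Neither the base nor the operators need be invertible. We also
obtain the splitting when the base is invertible, $X$ is sequentially complete,
and $\LL_\om$ maps $U$ into log-integrable multiples of a bounded set.

On a quasi-Banach space, both conditions on $\LL$ just say that
$\log^+\|\LL_\om\|$ is integrable. Thus the theorems of \cite{GTQ} hold on
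spaces such as $\ell^q$, $L^q$ and the Hardy spaces $H^q$ for $0<q<1$. On a
general $X$, the conditions hold for every cocycle that maps $U$ into
log-integrable multiples of a compact set. When $U$ is convex, our conclusions
are in substance known from the works above. The new case is that of
non-convex $U$.

One cannot simply replace $U$ by its convex hull, which may be the whole space.
Nor can one follow \cite{GTQ,Blumenthal,Zaidan}, where the slow spaces are
limits of closed finite-codimensional subspaces on which finite products are
small. Such subspaces come from the Hahn--Banach theorem, and here they need
not exist: Kalton and Shapiro \cite{KS} found a space that has non-zero compact
operators but no non-zero continuous functional. We work instead with
non-linear coordinate functions. They are approximately consistent from one
time to the next, and this forces their normalized determinants to converge.
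The limit singles out a subspace of maximal volume growth, and linear
functionals appear only afterwards. A second difficulty is that the gauge
satisfies no triangle inequality. We add vectors by letting the cocycle act for
a few more steps, which costs nothing on the exponential scale.

Several ingredients are adapted from earlier work. We read off the exponents
from volumes, and compare them with the index of compactness by counting balls,
as in \cite{GTQ}. We fix an orbit and use estimates on all time intervals along
it, as in \cite{Zaidan}; see also \cite{Lee}. We construct the fast spaces by
pushing forward complements of the slow spaces, as in \cite{FLQ,GTQ14}.

Section~\ref{sec:volume} develops volumes for an arbitrary gauge.
Section~\ref{sec:rds} contains the main results, Theorem~\ref{thm:filtration}
and Corollary~\ref{cor:splitting}. The examples in Section~\ref{sec:examples}
show what goes wrong when the hypotheses are weakened.

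\section{Volume calculations in topological vector spaces}\label{sec:volume}

Throughout, $X$ is a real Hausdorff topological vector space; a complex space
may be regarded as a real one. We fix a closed balanced neighbourhood $U$ of
$0$, with gauge
\[
p(x)=\inf\{t>0\colon x\in tU\}.
\]
Then $U=\{p\le1\}$, $p(tx)=|t|p(x)$, and $p$ is lower semicontinuous. It may
vanish on non-zero vectors. For a subspace $Z$ and a linear map
$T\colon X\to X$, put $d(x,Z)=\inf_{z\in Z}p(x-z)$ and
$\|T\|=\sup_{x\in U}p(Tx)$.

We call $c\ge1$ a \textsl{modulus} for $T$ if $T(U+U)\subset cU$. In that case
\begin{equation}\label{eq:modulus}
p(T(x+y))\le c\max\{p(x),p(y)\},
\end{equation}
and in particular $\|T\|\le c$. If $TU$ is bounded, then $T$ has a modulus,
because the sum of two bounded sets is bounded.

Given a sequence of linear maps $L_n$ with moduli $c_n$, and integers $a\le b$,
we write $L_{a,b}=L_{b-1}\cdots L_a$ and $c_{a,b}=c_a\cdots c_{b-1}$. Empty
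products are the identity and $1$. The first lemma is our substitute for the
triangle inequality. Its hypothesis is Kraft's inequality for binary trees.

\begin{lem}[Delayed sums]\label{lem:delay}
Let $s_1,\dots,s_m\ge0$ be integers with $\sum_i2^{-s_i}\le1$. Then
\[
p\Big(\sum_iL_{b-s_i,b}\,x_i\Big)\le\max_i\,c_{b-s_i,b}\,p(x_i).
\]
In particular, $p(L_{a,a+s}(x_1+\dots+x_m))\le c_{a,a+s}\max_ip(x_i)$ whenever
$s\ge m-1$.
\end{lem}

\begin{proof}
We use induction on $s=\max s_i$. If $s=0$, then $m=1$. Let $s>0$. If an odd
number of the $s_i$ equal $s$, then $\sum2^{-s_i}$ is an odd multiple of
$2^{-s}$, so we may adjoin a zero vector with delay $s$. Now pair off the
vectors with delay $s$, and replace each pair $x_i,x_j$ by $L_{b-s}(x_i+x_j)$,
with delay $s-1$. This changes neither the left side nor $\sum 2^{-s_i}$. By
\eqref{eq:modulus}, it does not increase the right side.
\end{proof}

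A \textsl{$k$-frame} is a tuple $z=(z_1,\dots,z_k)$ of vectors. It is a
\textsl{unit frame} if every $z_j$ lies in $U$. Linear maps act on frames
entry by entry, $\lin z$ is the span of $z$, and $\hat z_j$ is $z$ with the
$j$th entry removed. For $u\in\R^k$ we write $u\cdot z=\sum u_jz_j$ and
$|u|=\max|u_j|$. Using the algebraic exterior product, define
\[
\vol(z)=\inf\{p(y_1)\cdots p(y_k)\colon
y_1\wedge\dots\wedge y_k=z_1\wedge\dots\wedge z_k\}.
\]
The empty frame has volume $1$. Multiplying the exterior product by $t$
multiplies the volume by $|t|$. In particular, the volume does not depend on
the order of the entries, and it vanishes on dependent frames. Set
\[
D_k(T)=\sup\{\vol(Tz)\colon z\text{ is a unit $k$-frame}\}.
\]
Thus $D_0(T)=1$ and $D_1(T)=\|T\|$. If $p$ is a norm, these quantities agree
with those of \cite{GTQ} to within a factor $k!$.

\begin{lem}[Submultiplicativity and Cramer's rule]\label{lem:basic}
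Let $\|S\|$ and $\|T\|$ be finite, and let $z$ be a $k$-frame. Then
$D_k(T)\le\|T\|^k$, $\vol(Tz)\le D_k(T)\vol(z)$ and
$D_k(ST)\le D_k(S)D_k(T)$. Moreover, for $x\in X$ and $u\in\R^k$,
\begin{gather}
\vol(z,x)\le\vol(z)\,d(x,\lin z),\label{eq:height}\\
|u_j|\vol(z)=\vol(\hat z_j,u\cdot z)\le\vol(\hat z_j)\,p(u\cdot z).
\label{eq:cramer}
\end{gather}
\end{lem}

\begin{proof}
The first bound is clear. Let $y$ have the same exterior product as $z$, and
let $t_j>p(y_j)$. By homogeneity, $\vol(Tz)=\vol(Ty)\le D_k(T)\prod t_j$. This
proves the second bound, and the third follows. For $v\in\lin z$, the frames
$(z,x)$ and $(y,x-v)$ have the same exterior product, which gives
\eqref{eq:height}. Finally, the exterior product of $(\hat z_j,u\cdot z)$ is
$\pm u_j$ times that of $z$.
\end{proof}

Inequality \eqref{eq:height} can be reversed if one waits for a single step.

\begin{lem}[Base times height]\label{lem:height}
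Let $T$ have modulus $c$, and let $z$ be a $k$-frame. For $x,x'\in X$,
\begin{gather}
\vol(Tz)\,d(x,\lin z)\le c^k\vol(z,x),\label{eq:reverse}\\
\vol(Tz,T(x+x'))\le c^{k+1}\max\{\vol(z,x),\vol(z,x')\}.\label{eq:slot}
\end{gather}
Consequently, for $k$-frames $f$ and $f'$,
\begin{equation}\label{eq:expand}
\vol(L_{b,b+k}(f+f'))\le (c_{b,b+k})^k\max_h\vol(h),
\end{equation}
where $h$ runs over the frames with $h_j\in\{f_j,f_j'\}$ for every $j$.
\end{lem}

\begin{proof}
In \eqref{eq:reverse} we may assume that $(z,x)$ is independent, since
otherwise the left side vanishes. Let $v>\vol(z,x)$. There are
$y_0,\dots,y_k\in U$ with
\[
z_1\wedge\dots\wedge z_k\wedge x=\pm v\,y_1\wedge\dots\wedge y_k\wedge y_0 .
\]
They form a basis of $\lin(z,x)$. Let $\theta$ be the linear functional on this
finite-dimensional space that vanishes on $z$ and has $\theta(x)=1$. Reorder
the $y_j$ so that $t=\theta(y_0)$ has the largest absolute value among the
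$\theta(y_j)$. Then $x-y_0/t\in\lin z$, so $d(x,\lin z)\le1/|t|$.

The vectors $y_j'=y_j-\theta(y_j)y_0/t$, for $1\le j\le k$, lie in $\lin z$ and
in $U+U$. The right side of the last display equals
$\pm vt\,y_1'\wedge\dots\wedge y_k'\wedge x$. Hence
$z_1\wedge\dots\wedge z_k=\pm vt\,y_1'\wedge\dots\wedge y_k'$, and so
$\vol(Tz)\le v|t|c^k$. This proves \eqref{eq:reverse}.

By \eqref{eq:height} and \eqref{eq:modulus}, the left side of \eqref{eq:slot}
is at most
\[
c\vol(Tz)\max\{d(x,\lin z),d(x',\lin z)\},
\]
so \eqref{eq:slot} follows from \eqref{eq:reverse}. To obtain
\eqref{eq:expand}, apply \eqref{eq:slot} once in each of the $k$ entries,
using one of the maps $L_{b+k-1},\dots,L_b$ each time.
\end{proof}

\section{Random dynamical systems}\label{sec:rds}

Let $\sigma$ be an ergodic measure-preserving transformation of a complete
probability space $(\Omega,\mathcal F,\PP)$. For each $\om$ let
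$\LL_\om\colon X\to X$ be linear, and put
$\LL^{(n)}_\om=\LL_{\sigma^{n-1}\om}\cdots\LL_\om$. We call
$\RR=(\Omega,\sigma,X,U,\LL)$ a \textsl{random dynamical system} if
\begin{enumerate}[(H1)]
\item $\LL_\om$ has a modulus $c(\om)$, where $c$ is measurable and
$\Lambda=\int\log c\,d\PP<\infty$;
\item $\om\mapsto D_k(\LL^{(n)}_\om)$ is measurable for all $k$ and $n$.
\end{enumerate}

We say that $\RR$ is \textsl{bounded} if $\LL_\om U\subset\beta(\om)B$, where
$B$ is a bounded set and $\beta\ge1$ is measurable with $\log\beta$ integrable.
This condition implies (H1) and the continuity of each $\LL_\om$. If $X$ is a
quasi-Banach space, we take for $U$ the unit ball of an equivalent continuous
quasi-norm \cite{KPR}. Then (H1) and boundedness both amount to the existence
of an integrable majorant for $\log^+\|\LL_\om\|$.

We say that $\RR$ is \textsl{Souslin} if $X$ is a Souslin space, that is, a
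continuous image of a Polish space, and $(\om,x)\mapsto\LL_\om x$ is jointly
measurable. This holds when $X$ is separable and completely metrizable, each
$\LL_\om$ is continuous, and each map $\om\mapsto\LL_\om x$ is measurable. In
particular it holds in the setting of \cite{GTQ}.

Souslin spaces are separable. Their closed subsets and countable products are
Souslin, and the Borel $\sigma$-algebra of such a product is the product
$\sigma$-algebra \cite[Chapter 6]{Bogachev}. We use the \textsl{projection
theorem} \cite[Theorem III.23]{CV}: if $S$ is Souslin, then the projection to
$\Omega$ of a measurable subset of $\Omega\times S$ belongs to $\mathcal F$.

\begin{lem}[Measurability of volume growth]\label{lem:meas}
In the Souslin case, {\rm(H2)} holds automatically.
\end{lem}

\begin{proof}
We have $\vol(z)=\inf_{A\in SL_k(\R)}\prod_jp((Az)_j)$. The product is lower
semicontinuous in $(A,z)$, so its minimum over a compact set of matrices is
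lower semicontinuous in $z$. As $SL_k(\R)$ is $\sigma$-compact, $\vol$ is a
Borel function. Hence $\{\om\colon D_k(\LL^{(n)}_\om)>t\}$ is the projection of
a measurable subset of $\Omega\times U^k$.
\end{proof}

By Lemma~\ref{lem:basic} and Kingman's subadditive ergodic theorem, there are
constants $\Delta_k\in[-\infty,\infty)$ with
\[
\tfrac1n\log D_k(\LL^{(n)}_\om)\to\Delta_k\qquad\text{for a.e. }\om.
\]
Here $\Delta_0=0$, and $\Delta_{k+1}\le\Delta_k+\Delta_1$ by \eqref{eq:height}.
The \textsl{Lyapunov exponents} are $\mu_k=\Delta_k-\Delta_{k-1}$, with
$\mu_k=-\infty$ if $\Delta_k=-\infty$. We write $\lambda(\RR)=\mu_1$.

Most of the argument takes place along one orbit. Let $\T=\Z$ if $\sigma$ is
invertible, and $\T=\Z_{\ge0}$ otherwise. Given $\om$, put
$L_n=\LL_{\sigma^n\om}$ and $c_n=c(\sigma^n\om)$ for $n\in\T$. Suppose that
$Q$ and $Q'$ are non-negative quantities depending on some times in $\T$, and
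possibly on some vectors. We write $Q\lesssim Q'$ if for every $\ep>0$ there is
a constant $C$ such that
\[
Q\le Ce^{\ep\tau}Q',
\]
where $\tau$ is the largest absolute value of the times involved. The constant
may depend on $\om$, $\ep$, $k$ and the exponential rates in the estimate. It
may not depend on the times or on the vectors.

\begin{lem}[Growth on all time intervals]\label{lem:regular}
For almost every $\om$, the following hold for all $k$ and for $a\le b$ in $\T$:
\begin{enumerate}
\item $c_{a,b}\lesssim e^{(b-a)\Lambda}$;
\item $D_k(L_{a,b})\lesssim e^{(b-a)\alpha}$ for each real $\alpha\ge\Delta_k$;
\item $D_k(L_{a,b})\gtrsim e^{(b-a)\Delta_k}$ if $\Delta_k>-\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim follows from Birkhoff's theorem. For the others we use a form
of a lemma of Ma\~n\'e \cite{Mane}. Suppose that $g$ is finite and measurable,
and that one of $\pm(g-g\circ\sigma)$ has an integrable majorant. Then
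$g(\sigma^n\om)/n\to0$ almost everywhere as $|n|\to\infty$ in $\T$. Indeed,
$(g-g\circ\sigma^n)/n$ converges almost everywhere to $\int(g-g\circ\sigma)$ as
$n\to+\infty$. It also tends to $0$ in probability, so the integral is $0$.
Birkhoff's theorem for $\sigma^{-1}$ then deals with negative $n$.

Put $f_n(\om)=\log D_k(\LL_\om^{(n)})$ and $h=k\log c$, so that $f_0\le0$ and
$f_{n+1}\le h+f_n\circ\sigma$. For $\alpha>\Delta_k$, the function
$g=\sup_{n\ge0}(f_n-n\alpha)^+$ is finite almost everywhere and satisfies
$g\le h+|\alpha|+g\circ\sigma$. Since
$\log D_k(L_{a,b})\le(b-a)\alpha+g(\sigma^a\om)$, we obtain (2) by letting
$\alpha$ decrease to $\Delta_k$ along a sequence.

If $\Delta_k>-\infty$, each $f_n$ is finite almost everywhere. For
$\alpha<\Delta_k$, so is $g=\sup_{n\ge0}(n\alpha-f_n)$, and
$g\circ\sigma\le h+|\alpha|+g$. This gives (3) in the same way.
\end{proof}

We call $\om$ \textsl{regular} if it satisfies these conclusions. For regular
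$\om$, Lemma~\ref{lem:delay} gives the following \textsl{delay rule}. If $v$ is
a sum of a fixed number $m$ of vectors, each of gauge $\lesssim Q$, then
$p(L_{b,b+s}v)\lesssim Q$ for each fixed $s\ge m-1$.

\begin{lem}[Approximate coordinates]\label{lem:coord}
Let $\om$ be regular, let $k\ge0$ satisfy $\Delta_k>-\infty$, and let
$\rho\ge\mu_{k+1}$ be real. For $a\le b$ there are a unit $k$-frame $z$ and a
map $u\colon U\to\R^k$, sending $z_1,\dots,z_k$ to the standard basis, with the
following properties.
\begin{enumerate}
\item For $b\le t\le b+k+1$, we have $\vol(L_{a,t}z)\gtrsim e^{(b-a)\Delta_k}$.
If $k\ge1$, then also
\[
|v|\lesssim e^{-(b-a)\mu_k}\,p(L_{a,t}(v\cdot z))\qquad(v\in\R^k).
\]
\item For $x\in U$, the remainder $r(x)=L_{a,b}(x-u(x)\cdot z)$ satisfies
$p(r(x))\le R$, and $|u(x)|\le M$. The bounds $R>0$ and $M$ depend measurably
on $\om$, and $R\lesssim e^{(b-a)\rho}$. If $k\ge1$ and $\rho\le\mu_k$, then
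$M\lesssim1$.
\end{enumerate}
\end{lem}

The map $u$ is not claimed to be linear, continuous or measurable.

\begin{proof}
Choose $z$ with $\vol(L_{a,b+k+1}z)\ge\frac12D_k(L_{a,b+k+1})$. For $t$ in the
stated range,
\[
\vol(L_{a,t}z)\ge\delta:=\frac{D_k(L_{a,b+k+1})}{2(c_{b,b+k+1})^k}
\gtrsim e^{(b-a)\Delta_k}.
\]
The second part of (1) follows from \eqref{eq:cramer}, since
$\vol(L_{a,t}\hat z_j)\lesssim e^{(b-a)\Delta_{k-1}}$.

Apply \eqref{eq:reverse} to $L_b$, the frame $L_{a,b}z$ and the vector
$L_{a,b}x$. It shows that $u(x)$ can be chosen with
\[
p(r(x))\le R:=e^{(b-a)\rho}+(c_b)^kD_{k+1}(L_{a,b})/\delta .
\]
For $x=z_j$ we take the $j$th basis vector, whose remainder is $0$. We have
$R\lesssim e^{(b-a)\rho}$ because $\Delta_{k+1}\le\Delta_k+\rho$. Finally, let
$k\ge1$. Since $L_{a,b}(u(x)\cdot z)=L_{a,b}x-r(x)$, the equality in
\eqref{eq:cramer} at time $b+1$, together with \eqref{eq:slot}, gives
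\[
|u(x)|\le M:=(c_b)^k\max\{D_k(L_{a,b}),\,D_{k-1}(L_{a,b})R\}/\delta .
\]
If $\rho\le\mu_k$, then $\Delta_{k-1}+\rho\le\Delta_k$, and so $M\lesssim1$.
\end{proof}

A \textsl{covering} of $\RR$ consists of an integer $N\ge1$ and measurable
functions $m\colon\Omega\to\N$ and $\xi\colon\Omega\to(0,\infty)$, with
$\log^+\xi$ integrable, such that almost surely $\LL^{(N)}_\om U$ lies in a
union of $m(\om)$ translates of $\xi(\om)U$. The \textsl{index of compactness}
is
\[
\kappa(\RR)=\inf\frac1N\int\log\xi\,d\PP,
\]
the infimum being taken over all coverings. We call $\RR$
\textsl{quasi-compact} if $\kappa(\RR)<\lambda(\RR)$.

In the Souslin case, the number of terms of a fixed dense sequence needed as
centres for such a union is measurable, by the projection theorem. It follows
that on a separable Banach space $\kappa(\RR)$ is the index used in
\cite{GTQ}. It also follows that $\kappa(\RR)=-\infty$ if $\RR$ is Souslin and
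each $\LL_\om U$ is precompact. On any $X$, we have $\kappa(\RR)=-\infty$ if
$\RR$ is bounded and $B$ is compact.

For Banach spaces, the next result is in \cite{Blumenthal,Lee}.

\begin{thm}[Exponents and the index of compactness]\label{thm:exponents}
For every random dynamical system, $\mu_1\ge\mu_2\ge\cdots$ and
$\lim_k\mu_k=\kappa(\RR)$.
\end{thm}

\begin{proof}
We always take $a=0$ in Lemma~\ref{lem:coord}. Let $k\ge1$ and
$\Delta_{k+1}>-\infty$. Apply the lemma with $k-1$ in place of $k$, and with
$\rho=\mu_k$. Given a unit $(k+1)$-frame $y$, choose $t\in\R^{k+1}$ with
$|t|=1$ and $\sum t_ju(y_j)=0$. Then $L_{0,b}(t\cdot y)=\sum t_jr(y_j)$, so the
delay rule gives $p(L_{0,b+k}(t\cdot y))\lesssim e^{b\mu_k}$. By
\eqref{eq:cramer}, $\vol(L_{0,b+k}y)\lesssim e^{b(\Delta_k+\mu_k)}$. Hence
$\mu_{k+1}\le\mu_k$. Let $\mu_\infty=\lim\mu_k$.

To prove $\mu_\infty\le\kappa(\RR)$, take a covering and a number
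$\alpha>\frac1N\int\log\xi$. We may increase $\xi$ so that it is bounded away
from $0$, keeping this inequality. On $\{m>m_0\}$, replace $m$ by $1$ and $\xi$
by $c_{0,N}$. For large $m_0$ the inequality still holds, so we may assume
$m\le m_0$. Composing coverings, $\LL^{(jN)}_\om U$ lies in $m_0^j$ translates
of $\prod_{i<j}\xi(\sigma^{iN}\om)\,U$. By Birkhoff's theorem for $\sigma^N$,
there is a set of positive measure on which this product is at most
$e^{\alpha jN}$ for all large $j$.

Suppose that $\mu_k>\alpha$, and choose a regular $\om$ with $\sigma^k\om$ in
that set. Let $z$ be the $k$-frame of Lemma~\ref{lem:coord} for $b=k+jN$. For
$|v|\le1$, Lemma~\ref{lem:delay} gives $L_{0,k}(v\cdot z)\in c_{0,k}U$. So, for
large $j$, the vectors $L_{0,b}(v\cdot z)$ lie in $m_0^j$ translates of
$c_{0,k}e^{\alpha jN}U$. If $v$ and $v'$ give vectors in the same translate,
then $p(L_{0,b+1}((v-v')\cdot z))\lesssim e^{\alpha b}$, and hence
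$|v-v'|\lesssim e^{-b(\mu_k-\alpha)}$. We have covered $[-1,1]^k$ by $m_0^j$
sets of this diameter. Comparing volumes and letting $j\to\infty$, we find
$k(\mu_k-\alpha)\le(\log m_0)/N$. Thus $\mu_\infty\le\alpha$.

For the reverse inequality, let $\Delta_k>-\infty$ and $\rho>\mu_{k+1}$. In
Lemma~\ref{lem:coord}, round $u(x)$ to a point $u'$ of the grid of mesh
$R/c_{0,b}$. Then $L_{0,b}(x-u'\cdot z)$ is a sum of $k+1$ vectors of gauge at
most $R$. The number of grid points needed is bounded by a measurable function
of $\om$, since $|u(x)|\le M$. By Lemma~\ref{lem:delay}, there is therefore a
covering with $N=b+k$ and
\[
\xi_b=\min\{c_{b,b+k}R,\ c_{0,b+k}\}.
\]
We have $\limsup\frac1b\log\xi_b\le\rho$ almost everywhere. Fatou's lemma,
applied to $\frac1b\log(c_{0,b+k}/\xi_b)\ge0$, gives
$\limsup\frac1b\int\log\xi_b\le\rho$. Hence $\kappa(\RR)\le\mu_{k+1}$ whenever
$\Delta_k>-\infty$, and so $\kappa(\RR)\le\mu_\infty$.
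\end{proof}

For a quasi-compact system, let $\lambda_1>\lambda_2>\cdots$ be the distinct
exponents above $\kappa(\RR)$, and let $\ell\in\N\cup\{\infty\}$ be their
number. By Theorem~\ref{thm:exponents}, each $\lambda_i$ has a finite
multiplicity $m_i$. Put $k_i=m_1+\dots+m_i$. If $\ell=\infty$, then
$\lambda_i\to\kappa(\RR)$. If $\ell<\infty$, set
$\lambda_{\ell+1}=\kappa(\RR)$. In either case $\mu_{k_i}=\lambda_i$ and
$\mu_{k_i+1}=\lambda_{i+1}$. Define
\[
V_i(\om)=\Big\{x\in X\colon
\limsup_{n\to\infty}\tfrac1n\log p(\LL^{(n)}_\om x)\le\lambda_i\Big\},
\qquad V_\infty(\om)=\bigcap_iV_i(\om).
\]
Let $\hat p$ be the gauge of the convex hull of $U$. Let $X_U^*$ be the Banach
space of linear functionals that are bounded on $U$, with norm
$\sup_U|\theta|$. These functionals are continuous.

\begin{thm}[The Oseledets filtration on a topological vector space]
\label{thm:filtration}
Let $\RR$ be a quasi-compact random dynamical system on a Hausdorff topological
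vector space $X$. For almost every $\om$ we have
$X=V_1(\om)\supset V_2(\om)\supset\cdots$, and the following hold for every
finite $i\le\ell$.
\begin{enumerate}
\item $V_{i+1}(\om)$ is the common kernel of $k_i$ linearly independent
elements of $X_U^*$. In particular, it is a closed subspace of codimension
$k_i$. Moreover $\LL_\om^{-1}V_{i+1}(\sigma\om)=V_{i+1}(\om)$.
\item For every $x\in V_i(\om)\setminus V_{i+1}(\om)$,
\[
\lim_{n\to\infty}\tfrac1n\log p(\LL^{(n)}_\om x)
=\lim_{n\to\infty}\tfrac1n\log\hat p(\LL^{(n)}_\om x)=\lambda_i .
\]
\item $\limsup_n\frac1n\log\sup\{p(\LL^{(n)}_\om x)\colon
x\in V_{i+1}(\om)\cap U\}\le\lambda_{i+1}$.
\end{enumerate}
For $x\in V_\infty(\om)$, we have
$\limsup_n\frac1n\log p(\LL_\om^{(n)}x)\le\kappa(\RR)$.

If $\RR$ is Souslin, the functionals in {\rm(1)} can be chosen so that their
values at each $x$ are measurable in $\om$. If, in addition, $X_U^*$ is
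separable, then $\om\mapsto V_{i+1}(\om)^\perp$ is a measurable map into the
Grassmannian of $k_i$-dimensional subspaces of $X_U^*$.
\end{thm}

For a Banach space, the map $V\mapsto V^\perp$ is bi-Lipschitz between the
Grassmannians \cite[IV, \S2]{Kato}. So the theorem contains the filtration
theorem of \cite{GTQ}, including its measurability statement. For a bounded
system, the gauge $p'$ of a smaller balanced neighbourhood satisfies $p\le p'$
and $p'(\LL_\om x)\le C\beta(\om)p(x)$. Thus every smaller neighbourhood gives
the same growth rates and the same filtration.

\begin{proof}
Fix a regular $\om$ and a finite $i\le\ell$, and put $k=k_i$. Let $\rho$ be any
real number with $\mu_{k+1}\le\rho<\mu_k$, and put $\gamma=\mu_k-\rho>0$. For
$s\in\T$, let
\[
V(s)=\Big\{x\colon\limsup_{b\to\infty}\tfrac1b\log p(L_{s,b}x)<\mu_k\Big\}.
\]
This is a subspace by \eqref{eq:modulus}, and $L_{s,t}^{-1}V(t)=V(s)$ for
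$s\le t$. We write $z^b$, $u^b$ and $r^b$ for the objects of
Lemma~\ref{lem:coord}. They depend on $a$ as well as on $b$.

We establish the following claims in turn.
\begin{enumerate}[(a)]
\item There are $k\times k$ matrices $A_b$, with entries $\lesssim1$ in
absolute value, such that
$|u^{b+1}(x)-A_bu^b(x)|\lesssim e^{-\gamma(b-a)}$ for $x\in U$.
\item For each $a$ there is a unit $k$-frame $w^a$ such that
$\vol(L_{a,b}w^a)\gtrsim e^{(b-a)\Delta_k}$ for all $b\ge a$.
\item For $a\le t$, the space $W_{a,t}=\lin(L_{a,t}w^a)$ has a basis $g^{a,t}$
that is a unit $k$-frame and satisfies
$\vol(L_{t,b}g^{a,t})\gtrsim e^{(b-t)\Delta_k}$ for $b\ge t$. Put
$\|v\cdot g^{a,t}\|_{a,t}=|v|$. Then, for $y\in W_{a,t}$ and $b\ge t$,
\begin{align}
\|y\|_{a,t}&\lesssim e^{-(b-t)\mu_k}\,p(L_{t,b}y),\label{eq:inv}\\
\|y\|_{a,t}&\lesssim e^{-(b-t)\mu_k}\,\|L_{t,b}y\|_{a,b}.\label{eq:inv2}
\end{align}
\item For $a\le s$ we have $X=W_{a,s}\oplus V(s)$. The projection $\Pi_{a,s}$
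onto $W_{a,s}$ along $V(s)$ satisfies
\begin{align}
\|\Pi_{a,s}x\|_{a,s}&\lesssim p(x),\label{eq:proj}\\
p(L_{s,b}(x-\Pi_{a,s}x))&\lesssim e^{(b-s)\rho}p(x)\qquad(b\ge s+k).
\label{eq:slow}
\end{align}
\item Conclusions (1)--(3) hold.
\item The measurability statements hold.
\end{enumerate}

\smallskip
\noindent\emph{Proof of} (a).
Let the $j$th column of $A_b$ be $u^{b+1}(z^b_j)$. Its entries are bounded by
Lemma~\ref{lem:coord}(2). Put $v=u^{b+1}(x)-A_bu^b(x)$. From the definition of
the remainders,
\[
L_{a,b+1}(v\cdot z^{b+1})
=L_br^b(x)-r^{b+1}(x)+\sum_{j=1}^ku^b_j(x)\,r^{b+1}(z^b_j).
\]
The right side is a sum of $k+2$ vectors of gauge $\lesssim e^{(b-a)\rho}$. By
the delay rule, $p(L_{a,b+k+2}(v\cdot z^{b+1}))\lesssim e^{(b-a)\rho}$. Now
apply Lemma~\ref{lem:coord}(1) to the frame $z^{b+1}$.

\smallskip
\noindent\emph{Proof of} (b).
On the set of unit $k$-frames, define the bounded function
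\[
\phi_b(x)=\det\big(u^b(x_1),\dots,u^b(x_k)\big).
\]
We have $\|\phi_b\|_\infty\ge\phi_b(z^b)=1$. By (a) and the bound
$|u^b|\lesssim1$,
\[
\eta_b:=\|\phi_{b+1}-(\det A_b)\phi_b\|_\infty\lesssim e^{-\gamma(b-a)}.
\]
Normalizing removes the scalar $\det A_b$. To be precise, put
$\psi_b=|\phi_b|/\|\phi_b\|_\infty$. Then
\begin{equation}\label{eq:psi}
\|\psi_{b+1}-\psi_b\|_\infty\le2\eta_b .
\end{equation}
If $\det A_b\ne0$, this follows from the inequality
$\big\|f/\|f\|-f'/\|f'\|\big\|\le2\|f-f'\|/\|f\|$, valid in any normed space.
If $\det A_b=0$, it holds because $\eta_b\ge1$.

Next we relate $\phi_b$ to volumes. Let $x$ be a unit $k$-frame. The exterior
product of the vectors $L_{a,b}x_j-r^b(x_j)$ is $\phi_b(x)$ times that of
$L_{a,b}z^b$. By Lemma~\ref{lem:coord}(1) and \eqref{eq:expand},
\[
|\phi_b(x)|\,e^{(b-a)\Delta_k}\lesssim\max_h\vol(h),
\qquad h_j\in\{L_{a,b}x_j,\,-r^b(x_j)\}.
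\]
If $h$ contains $q\ge1$ remainders, then \eqref{eq:height} and
Theorem~\ref{thm:exponents} give
\[
\vol(h)\lesssim e^{(b-a)(\Delta_{k-q}+q\rho)}\le e^{(b-a)(\Delta_k-\gamma)}.
\]
So there are numbers $Q_b\lesssim1$, independent of $x$, with
\begin{equation}\label{eq:phivol}
|\phi_b(x)|\le Q_b\big(e^{-(b-a)\Delta_k}\vol(L_{a,b}x)+e^{-\gamma(b-a)}\big).
\end{equation}

Let $a'\ge a$ be the least integer such that
\[
\sum_{b\ge a'}\big(2\eta_b+Q_be^{-\gamma(b-a)}\big)\le\tfrac14 .
\]
For $0<\ep<\gamma/2$, the summand is at most
$C_\ep e^{\ep|a|-\gamma(b-a)/2}$. Hence $a'$ exists and
$a'-a\le2\ep|a|/\gamma+C'_\ep$. In other words, $e^{a'-a}\lesssim1$.

Choose a unit frame $w^a$ with $\psi_{a'}(w^a)\ge\frac34$. For $b\ge a'$,
\eqref{eq:psi} gives $|\phi_b(w^a)|\ge\psi_b(w^a)\ge\frac12$, and then
\eqref{eq:phivol} gives $\vol(L_{a,b}w^a)\ge e^{(b-a)\Delta_k}/(4Q_b)$. For
$a\le b<a'$, the claim follows from
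$\vol(L_{a,a'}w^a)\le(c_{b,a'})^k\vol(L_{a,b}w^a)$ and $e^{a'-a}\lesssim1$.

The statement of (b) does not involve $\rho$. We fix the frames $w^a$ once and
for all, and leave $\rho$ free in the remaining steps.

\smallskip
\noindent\emph{Proof of} (c).
The frame $L_{a,t}w^a$ has positive volume, so it is independent. Choose a
frame with the same exterior product whose gauges have product at most twice
this volume. Dividing each entry by its gauge gives a basis $g=g^{a,t}$ of
$W_{a,t}$ that is a unit frame, with $\vol(g)\ge\frac12$. Then
\[
\vol(L_{t,b}g)=\vol(g)\,\frac{\vol(L_{a,b}w^a)}{\vol(L_{a,t}w^a)}
\gtrsim e^{(b-t)\Delta_k}.
\]
Applying \eqref{eq:cramer} to $L_{t,b}g$ gives \eqref{eq:inv}. By the delay
rule, $p(L_{t,b+k}y)\lesssim\|L_{t,b}y\|_{a,b}$. So \eqref{eq:inv2} follows
from \eqref{eq:inv} at time $b+k$.

\smallskip
\noindent\emph{Proof of} (d).
By \eqref{eq:inv}, $W_{a,s}\cap V(s)=\{0\}$. Let $x\in U$. Apply
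\eqref{eq:reverse} to $L_b$, the frame $L_{s,b}g^{a,s}$ and the vector
$L_{s,b}x$. This yields vectors $y_b\in W_{a,s}$ for $b\ge s$, with $y_s=0$,
such that
\[
e_b:=L_{s,b}(x-y_b)\quad\text{satisfies}\quad p(e_b)\lesssim e^{(b-s)\rho}.
\]
Since $L_{s,b+1}(y_{b+1}-y_b)=L_be_b-e_{b+1}$, we have
$p(L_{s,b+2}(y_{b+1}-y_b))\lesssim e^{(b-s)\rho}$. For $s\le t\le b$,
\eqref{eq:inv} now gives
\[
\|L_{s,t}(y_{b+1}-y_b)\|_{a,t}\lesssim e^{(t-s)\rho}\,e^{-\gamma(b-t)}.
\]
These are norms on finite-dimensional spaces, so we may sum over $b\ge t$. It
follows that $y_b$ converges to some $y\in W_{a,s}$, and that
\[
\|L_{s,t}(y-y_t)\|_{a,t}\lesssim e^{(t-s)\rho}.
\]
Taking $t=s$ gives $\|y\|_{a,s}\lesssim1$. Also,
$L_{s,t}(x-y)=e_t-L_{s,t}(y-y_t)$ is a sum of $k+1$ vectors of gauge
$\lesssim e^{(t-s)\rho}$. Hence $p(L_{s,t+k}(x-y))\lesssim e^{(t-s)\rho}$, and
in particular $x-y\in V(s)$. This proves the decomposition, with
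$y=\Pi_{a,s}x$. The estimates extend to all $x$ by homogeneity.

\smallskip
\noindent\emph{Proof of} (e).
Taking $a=s$ in \eqref{eq:slow}, we get
\begin{equation}\label{eq:slow2}
p(L_{s,b}x)\lesssim e^{(b-s)\rho}p(x)\qquad(x\in V(s),\ b\ge s),
\end{equation}
the range $b<s+k$ being trivial. As $\rho\in[\lambda_{i+1},\lambda_i)$ is an
arbitrary real number, this shows that $V(0)=V_{i+1}(\om)$ and proves (3). The
coordinates of $\Pi_{0,0}$ are $k$ independent linear functionals with common
kernel $V(0)$. They are bounded on $U$ by \eqref{eq:proj}. The equivariance is
immediate from the definition, so (1) holds.

The function $x\mapsto\|\Pi_{0,b}x\|_{0,b}$ is a seminorm. A bound for it on
$U$ is therefore a bound on the convex hull of $U$, and \eqref{eq:proj} holds
with $\hat p$ in place of $p$. Since $\Pi_{0,b}L_{0,b}=L_{0,b}\Pi_{0,0}$,
\eqref{eq:inv2} gives
\[
p(L_{0,b}x)\ge\hat p(L_{0,b}x)\gtrsim\|L_{0,b}\Pi_{0,0}x\|_{0,b}
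\gtrsim e^{b\lambda_i}\|\Pi_{0,0}x\|_{0,0}.
\]
The last norm is positive if $x\notin V_{i+1}(\om)$. With the definition of
$V_i(\om)$, this proves (2). The assertions about $V_1$ and $V_\infty$ follow
from $\lambda_1=\Delta_1$ and $\inf_i\lambda_i=\kappa(\RR)$.

\smallskip
\noindent\emph{Proof of} (f).
In the Souslin case, the set $\{(\om,x)\colon x\in V_{i+1}(\om)\}$ is
measurable, by its definition. Enumerate the $k$-frames with entries in a
countable dense subset of $X$. Let $f(\om)$ be the first that is independent
modulo $V_{i+1}(\om)$. It exists by (1), and it is measurable by the projection
theorem, applied in $\Omega\times\R^k$. Define $\theta_\om(x)\in\R^k$ by
$x-\theta_\om(x)\cdot f(\om)\in V_{i+1}(\om)$. The projection theorem shows in
the same way that $\om\mapsto\theta_\om(x)$ is measurable. The components
$\theta_{\om,j}$ form a basis of $V_{i+1}(\om)^\perp$.

For each $\theta\in X_U^*$, the distance $\sup_U|\theta_{\om,j}-\theta|$ can be
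computed on a countable dense subset of $U$, so it is measurable. If $X_U^*$ is
separable, it follows that $\om\mapsto\theta_{\om,j}$ is Borel measurable. The
span of an independent $k$-tuple depends continuously on the tuple, which
completes the proof.
\end{proof}

Now suppose that $\sigma$ is invertible. A \textsl{backward orbit} of $y$ over
$\om$ is a sequence $(v_{-n})_{n\ge0}$ with $v_0=y$ and
$\LL_{\sigma^{-n}\om}v_{-n}=v_{-n+1}$ for $n\ge1$. Let $Y_i(\om)$ be the set of
vectors that have a backward orbit with
$\limsup_n\frac1n\log p(v_{-n})\le-\lambda_i$. Put
$Z_i(\om)=Y_i(\om)\cap V_i(\om)$.

\begin{cor}[The Oseledets splitting on a topological vector space]
\label{cor:splitting}
In the setting of Theorem~\ref{thm:filtration}, suppose that $\sigma$ is
invertible, $\RR$ is bounded and $X$ is sequentially complete. Then for almost
every $\om$ and every finite $i\le\ell$,
\[
X=Z_1(\om)\oplus\dots\oplus Z_i(\om)\oplus V_{i+1}(\om).
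\]
Here $Z_i(\om)$ is a subspace of dimension $m_i$,
$\LL_\om Z_i(\om)=Z_i(\sigma\om)$, and every non-zero vector of $Z_i(\om)$ has
growth rate $\lambda_i$. The sum of the first $i$ spaces is $Y_i(\om)$. The
projection $P_i(\om)$ onto $Y_i(\om)$ along $V_{i+1}(\om)$ is continuous and
tempered:
\[
\lim_{n\to\pm\infty}\tfrac1n\log\|P_i(\sigma^n\om)\|=0 .
\]
If $\RR$ is Souslin, then $\om\mapsto P_i(\om)x$ is measurable for each $x$.
\end{cor}

In a general topological vector space, a geometric series of bounded vectors
may diverge. This is why we need unequal delays in Lemma~\ref{lem:delay}.

\begin{proof}
We keep the notation of the preceding proof. We may assume that $B$ is closed
and balanced. By Birkhoff's theorem we may also assume that
$\beta(\sigma^t\om)\lesssim1$. Thus each $L_t$ carries vectors of gauge at most
$Q>0$ into $Q'B$, where $Q'\lesssim Q$.

Fix $t\in\Z$ and $x\in U$. For $a\le t$, write $\Pi_{a,t}x=L_{a,t}y_a$ with
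$y_a\in W_{a,a}$. By \eqref{eq:proj} and \eqref{eq:inv2},
\begin{equation}\label{eq:preimage}
\|y_a\|_{a,a}\lesssim e^{-(t-a)\mu_k}.
\end{equation}
Put $d_a=y_a-L_{a-1}y_{a-1}$. Then
$L_{a,t}d_a=\Pi_{a,t}x-\Pi_{a-1,t}x\in V(t)$, so $d_a\in V(a)$. Also, $d_a$ is
a sum of $2k$ vectors of gauge $\lesssim e^{-(t-a)\mu_k}$. The delay rule and
\eqref{eq:slow2} give
\[
p(L_{a,s}d_a)\lesssim e^{-(t-a)\gamma-(t-s)\rho}\qquad(s\ge a+2k).
\]

Let $s_j=\lceil2\log_2j\rceil$, so that $\sum_{j\ge2}2^{-s_j}<1$. Fix
$n_0\ge2$ such that $2k+s_j+1\le j$ for all $j\ge n_0$. For such $j$, put
$x_j=L_{t-j,t-1-s_j}d_{t-j}$. Since $s_j=o(j)$,
\[
c_{t-1-s_j,t-1}\,p(x_j)\lesssim e^{s_j\Lambda-j\gamma-(1+s_j)\rho}
\lesssim e^{-j\gamma}.
\]
For $n'>n\ge n_0$ we have
\[
\Pi_{t-n,t}x-\Pi_{t-n',t}x=L_{t-1}\sum_{n\le j<n'}L_{t-1-s_j,t-1}\,x_j .
\]
By Lemma~\ref{lem:delay}, this vector lies in $Q_{t,n}B$, where
$Q_{t,n}\lesssim e^{-n\gamma}$ does not depend on $n'$ or $x$. As $B$ is
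bounded, the sequence $\Pi_{t-n,t}x$ is Cauchy. Let $P^tx$ be its limit. Since
$U$ is absorbing, this defines a linear map $P^t$ on $X$.

The map $P^t$ vanishes on $V(t)$. Moreover $x-P^tx\in V(t)$, because $V(t)$ is
closed. So $P^t$ is a projection with kernel $V(t)$ and $k$-dimensional range,
and it is continuous. The identity $L_t\Pi_{a,t}=\Pi_{a,t+1}L_t$ and the
continuity of $L_t$ give $L_tP^t=P^{t+1}L_t$. Since $\ker L_t\subset V(t)$, the
map $L_t$ is a bijection from $\ran P^t$ to $\ran P^{t+1}$.

For $x\in U$, \eqref{eq:preimage} and the delay rule give
$p(L_{t-n_0,t-1}y_{t-n_0})\lesssim1$. Thus $\Pi_{t-n_0,t}x\in QB$ with
$Q\lesssim1$. As $B$ is closed, $P^tx-\Pi_{t-n_0,t}x\in Q_{t,n_0}B$. Since
$B+B$ is bounded, we conclude that $\|P^t\|\lesssim1$. Also $\|P^t\|\ge1$,
because vectors outside $V(t)$ have positive gauge. This proves temperedness.

We next show that $\ran P^t=Y_i(\sigma^t\om)$. Let $x\in U\cap\ran P^t$, and
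for $s\le t$ let $v_s$ be its preimage in $\ran P^s$. The vector
$x'=L_{s-k,s}y_{s-k}$ satisfies $L_{s,t}x'=\Pi_{s-k,t}x$, so that $v_s=P^sx'$.
By \eqref{eq:preimage} and the delay rule,
$p(v_s)\lesssim p(x')\lesssim e^{-(t-s)\mu_k}$. Hence $x\in Y_i(\sigma^t\om)$.

Conversely, let $x$ have a backward orbit $(v_s)_{s\le t}$ that decays at this
rate. Then
\[
x-\Pi_{s,t}x=L_{t-1}L_{s,t-1}(v_s-\Pi_{s,s}v_s).
\]
By \eqref{eq:slow}, the gauge of $L_{s,t-1}(v_s-\Pi_{s,s}v_s)$ tends to $0$ as
$s\to-\infty$. So $\Pi_{s,t}x\to x$, and $x\in\ran P^t$.

We have shown that $X=Y_i(\om)\oplus V_{i+1}(\om)$ and
$P^t=P_i(\sigma^t\om)$. Intersecting with $V_i(\om)$ gives
$V_i(\om)=Z_i(\om)\oplus V_{i+1}(\om)$. This yields the decomposition, the
dimensions, the equivariance and the growth rates. The spaces $Y_j(\om)$
increase with $j$ by definition, so $Y_i=Z_1\oplus\dots\oplus Z_i$ by a
dimension count.

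Finally, for a Borel set $O\subset X$, we have $P_i(\om)x\in O$ exactly when
there is a backward orbit $(v_{-n})$ over $\om$, with the required decay, such
that $v_0\in O$ and $x-v_0\in V_{i+1}(\om)$. In the Souslin case these
conditions define a measurable subset of $\Omega\times X^{\N}$, and the
projection theorem applies.
\end{proof}

Part (1) of Theorem~\ref{thm:filtration} has the following consequence. For a
single compact operator, it reflects the fact that a non-zero eigenvalue gives
rise to a continuous functional, by the Riesz theory of \cite{Williamson}.

\begin{cor}[Spaces with trivial dual]\label{cor:dual}
If $X$ has no non-zero continuous linear functional, then
$\kappa(\RR)=\lambda(\RR)$ for every random dynamical system on $X$. In
particular, if $\RR$ is Souslin and each $\LL_\om U$ is precompact, then
$\|\LL_\om^{(n)}\|^{1/n}\to0$ almost surely.
\end{cor}

\begin{proof}
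We have $\kappa(\RR)\le\lambda(\RR)$ by Theorem~\ref{thm:exponents}. A strict
inequality would give $\dim X_U^*\ge m_1\ge1$ by Theorem~\ref{thm:filtration}.
\end{proof}

\section{Examples}\label{sec:examples}

In the first three examples, $\Omega$ is a single point and the cocycle
consists of the powers of one operator $L$.

\begin{exa}[The sum $U+U$ cannot be replaced by $U$]
Let $X=\R^2$ and $L(x,y)=(2x,y)$. Let $v_n$ be the Euclidean unit vector in the
direction $(2^n,1)$. Choose $a_n\ge0$ such that $|a_{n+1}-a_n|\le1$ and $a_n/n$
has no limit. Let $U$ be the union of the closed unit disc, the horizontal axis
and the segments $[-e^{a_n}v_n,e^{a_n}v_n]$ for $n\ge0$. This is a closed
balanced neighbourhood of $0$, and $LU\subset2e\,U$. Since $U$ contains a line,
all $2$-frames have volume $0$. Since $L$ fixes $(0,1)$, we have
$\mu_1\ge0>\mu_2=-\infty$. Nevertheless
\[
p(L^n(1,1))=e^{-a_n}\sqrt{4^n+1}
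\]
has no exponential growth rate.
\end{exa}

\begin{exa}[An isometry plus an operator of rank one]
On a quasi-Banach space, such an operator has $\kappa\le0$, so every orbit with
positive upper growth rate has an exact one. Without (H1), this fails on a
separable completely metrizable space.

Put $s_j=2^{4^j}$ for $j\ge1$. Let $S$ be an invertible Bernoulli shift with
measure $\nu$. Let $g$ be a function of the zeroth coordinate that equals
$\exp(s_j^2)$ with probability $1/s_j$, and equals $1$ otherwise. On
$X=L^0(\nu)\times\R$, with convergence in measure in the first factor, define
\[
L(f,t)=(f\circ S,t)+t\,(g,1).
\]
The first term is an isometry for the metric given by
$\int\min(1,|f|)\,d\nu+|t|$. We have $L^n(0,1)=(F_n,2^n)$, where
$F_n=\sum_{i<n}2^{n-1-i}g\circ S^i$. For $n=js_j$, we have
$F_n\ge\exp(s_j^2)$ with probability tending to $1$. For $n=s_j^3$, we have
$F_n\le2^n\exp(s_j^2)$ with probability tending to $1$. So, for the gauge $p$
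of every sufficiently small neighbourhood, $\frac1n\log p(L^n(0,1))$ has lower
limit $\log2$ and upper limit $+\infty$.
\end{exa}

\begin{exa}[Completeness is needed for the splitting]
Let $X$ be the space of finitely supported sequences with the $\ell^1$ norm,
and let $L(x_1,x_2,\dots)=(x_1,x_1/2,x_2/2,\dots)$. Then $\kappa\le-\log2$ and
$\lambda\ge0$, so Theorem~\ref{thm:filtration} applies. But $L$ moves the last
non-zero entry of a vector one place to the right. It therefore has no non-zero
invariant subspace of finite dimension.
\end{exa}

Difficulties with the measurability of slow spaces are discussed in
\cite{Horan,Lee}. Our last example shows that, among separable quasi-Banach
spaces, separability of the dual is necessary as well as sufficient for the
last assertion of Theorem~\ref{thm:filtration} to hold for every cocycle. It
uses a standard construction of Cantor sets in non-separable duals; compare
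\cite{Stegall}.

\begin{exa}[Non-separable duals]
Let $X$ be a separable quasi-Banach space with non-separable dual, and let $e$
be a vector on which some continuous functional is non-zero. For large $C$, the
set $K=\{\theta\in X^*\colon\theta(e)=1,\ \|\theta\|\le C\}$ is not norm
separable. It is weak$^*$ compact and metrizable. For some $\delta>0$ it
contains an uncountable set $K_0$ whose points are more than $\delta$ apart.
After discarding countably many points, we may assume that $K_0$ has no
weak$^*$ isolated point.

Any two points of $K_0$ differ by more than $\delta$ at some vector of $U$. So
they have arbitrarily small closed weak$^*$ neighbourhoods in $K$ that are at
least $\delta$ apart in norm. Splitting neighbourhoods repeatedly in this way,
we obtain a weak$^*$ continuous map $\om\mapsto\theta_\om$ from $\{0,1\}^{\N}$
to $K$, with $\|\theta_\om-\theta_{\om'}\|\ge\delta$ for $\om\ne\om'$.

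Over the fair Bernoulli shift, put $\LL_\om x=\theta_\om(x)e$. Then
$\LL^{(n)}_\om=\LL_\om$ for $n\ge1$. Hence $\lambda=0$, $\kappa=-\infty$ and
$V_2(\om)^\perp=\R\theta_\om$. These lines are uniformly separated in the
Grassmannian, because $\theta_\om(e)=1$ and $\|\theta_\om\|\le C$. Every subset
of $\Omega$ is therefore the preimage of a closed set, and
$\om\mapsto V_2(\om)^\perp$ is not measurable.
\end{exa}

\end{document}
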